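\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Sample-path large deviations at all scales for affine recursions under Kesten's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

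\begin{document}
\maketitle

\begin{abstract}
We study the partial sum process of the recursion $X_k=A_kX_{k-1}+B_k$ in $\R^d$, in the regime where the stationary law has a power tail of index $\alpha>0$. We determine exactly for which normalizations the principle of $j$ big jumps holds at the sample-path level. We assume no minorization, no sign condition, and no moment of $B_1$ beyond order $\alpha$. For $j\ge2$ the principle breaks down when the normalization becomes exponential. For a large class of scalar recursions we identify what replaces it: an extended large deviations principle whose rate function is proportional to the Lebesgue measure of a neighbourhood of the set of times at which the path moves.
\end{abstract}

\section{Introduction}

Consider the Markov chain on $\R^d$ generated by
\begin{equation}\label{eq:rec}
X_k=A_kX_{k-1}+B_k,\qquad k\ge1,
\end{equation}
where the pairs $(A_k,B_k)$, each made of a $d\times d$ matrix and a vector, are i.i.d.\ and independent of $X_0$. Under the conditions of Kesten \cite{kesten} and Goldie \cite{goldie}, the stationary law $\pi$ satisfies $\pi(|y|>t)\sim ct^{-\alpha}$, even when the coefficients are bounded. The book \cite{bdm} surveys the subject. Given a normalization $x_n\to\infty$ and centering vectors $\mu_n$, specified in Section~\ref{sec:main}, put
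\begin{equation}\label{eq:Xbar}
\bar X_n(t)=\frac1{x_n}\sum_{k=0}^{\lfloor nt\rfloor-1}(X_k-\mu_n),\quad t\in[0,1],
\qquad\text{and}\qquad \epsilon_n=nx_n^{-\alpha}.
\end{equation}
This paper concerns the probability that $\bar X_n$ falls in a given set of paths, and how the answer depends on $x_n$.

A large sum of independent regularly varying terms is typically produced by one large term \cite{nagaev}; the path version of this fact is in \cite{hult}. Rhee, Blanchet and Zwart \cite{rbz} showed that a set of paths which can only be reached with $j$ jumps has probability of order $\epsilon_n^j$, and they found the constant. Results of all orders have since been obtained for marked point processes \cite{dtw}, Poisson cluster processes \cite{bw} and Hawkes processes \cite{blwz}.

For the recursion \eqref{eq:rec}, a cluster of large values takes the place of a large term. Buraczewski, Damek, Mikosch and Zienkiewicz \cite{bdmz} treat the endpoint $\bar X_n(1)$ for $d=1$ and $A_1>0$, assuming moments of order higher than $\alpha$. Their range of $x_n$ ends at $e^{o(n)}$. It begins at $n^{1/\alpha}(\log n)^M$, $M>2$, if $\alpha\le2$, and just above $\sqrt n\log n$ if $\alpha>2$. Functionals of a single cluster are studied for more general sequences in \cite{mw13,mw16,ffmt}, and first passage over exponentially high levels in \cite{bcdz}.

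The closest work is that of Chen, Rhee and Zwart \cite{crz}. They prove the principle of $j$ big jumps for \eqref{eq:rec} in the $M_1'$ topology when $d=1$, $A_1\ge0$, $\alpha>1$ and $x_n=n$. They assume a minorization condition and a moment of $B_1$ of order higher than $\alpha$. If $B_1$ takes both signs, they assume that all its moments are finite and that both tails of the area under a regeneration cycle are heavy. They also point out that their method does not cover negative multipliers.

Our first result removes all these restrictions and is sharp in the normalization. Let
\begin{equation}\label{eq:an}
a_n=\begin{cases}n^{1/\alpha},&\alpha<2,\\ \sqrt{n\log n\,\log\log n},&\alpha=2,\\ \sqrt{n\log n},&\alpha>2.\end{cases}
\end{equation}
For the stationary chain, Theorem~\ref{thm:main} shows that the bounds
\begin{equation}\label{eq:sandwich}
\cC_j(E^\circ)\le\liminf_{n\to\infty}\frac{\P(\bar X_n\in E)}{\epsilon_n^j}
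\le\limsup_{n\to\infty}\frac{\P(\bar X_n\in E)}{\epsilon_n^j}\le\cC_j(E^-)
\end{equation}
hold for all Borel sets $E$ bounded away from the paths with fewer than $j$ jumps \emph{if and only if}
\[
x_n/a_n\to\infty\qquad\text{and, when $j\ge2$,}\qquad \log x_n=o(n).
\]
Here $\cC_j$ is an explicit measure. The path space is the completion of the $M_1'$ space, in which a jump may follow a curve. For $d=1$ and $A_1\ge0$ the result holds in the $M_1'$ space itself (Theorem~\ref{thm:positive}).

Our second result describes what happens beyond this range. Let $x_n=e^{\theta n}$. A chain that has reached height $x_n$ can stay there for $tn$ steps at a cost $e^{-\gamma tn}$, where $\gamma=-\log\inf_{0<s<\alpha}\E|A_1|^s$ if $d=1$. This is cheaper than a new ascent when $t<\ell=\alpha\theta/\gamma$. We prove that \eqref{eq:sandwich} survives for sets that force the jumps to be more than $\ell$ apart, and that $\ell$ is optimal for $d=1$ (Theorem~\ref{thm:core}). For general sets and a large class of scalar recursions, we obtain matching logarithmic bounds with speed $n$ and rate function
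\[
I(\xi)=\gamma\,\Leb\big(K(\xi)+[0,\ell]\big),
\]
where $K(\xi)$ is the set of times at which $\xi$ moves (Theorem~\ref{thm:ldp}). In particular, continuous paths now have finite cost. The lower bound needs a condition on signs, and an example shows that this condition cannot simply be dropped. At these scales we have no matching logarithmic lower bound for $d\ge2$.

Regeneration is not available in our setting, since the coefficients may take only finitely many values. We use instead a bound on the probability that the chain is large at several prescribed times, together with the coupling of two copies of the chain driven by the same coefficients. We cut $[0,1]$ into a fixed number of blocks, find the tail behaviour of the path within one block by martingale approximation, and then show that separated blocks behave independently.

Section~\ref{sec:prelim} contains the assumptions and tools, and Section~\ref{sec:main} the results. Sections~\ref{sec:pf2}--\ref{sec:pf33} contain the proofs.

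\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are proved in Section~\ref{sec:pf2}. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the norm of $L^q(\P)$. For a sequence $y$ of vectors, $|y|_1=\sum_k|y_k|$. The letters $c,C$ denote positive constants that may change from line to line. The subscript in $\P_y$ or $\P_\pi$ indicates the initial state or law, and $\mathcal F_k$ is generated by $X_0$ and the first $k$ pairs of coefficients. Iterating \eqref{eq:rec} gives
\[
X_k=\Pi_kX_0+W_k,\qquad \Pi_k=A_k\cdots A_1,\quad \Pi_0=\mathrm{Id},
\]
where $(\Pi_k,W_k)$ is independent of $X_0$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
There is an $\alpha>0$ with the following properties.
\begin{enumerate}
\item $\E\|A_1\|^\alpha\log^+\|A_1\|<\infty$ and $\E|B_1|^\alpha<\infty$.
\item $\Pi_k\to0$ in probability and $\sup_k\E\|\Pi_k\|^\alpha<\infty$.
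\item There is a nonzero measure $\Lambda$ on $\R^d\setminus\{0\}$ such that $t^\alpha\int\phi(y/t)\,\pi(dy)\to\int\phi\,d\Lambda<\infty$ as $t\to\infty$, for every bounded continuous $\phi\ge0$ that vanishes near $0$.
\end{enumerate}
\end{assumption}

By part 2 and uniform integrability, $\E\|\Pi_k\|^s\to0$ for $0<s<\alpha$. Submultiplicativity then gives
\begin{equation}\label{eq:gamma}
\kappa(s):=\lim_{k\to\infty}(\E\|\Pi_k\|^s)^{1/k}<1,\qquad
\gamma:=-\log\inf_{0<s<\alpha}\kappa(s)>0 .
\end{equation}
Hence the stationary law $\pi$ in part 3 exists and is unique. The measure $\Lambda$ is homogeneous of order $-\alpha$, so it does not charge spheres centered at $0$. For $d=1$, Assumption~\ref{ass} follows from the usual Kesten--Goldie conditions.

\begin{result}[Lemma 2.2 and Theorem 4.1 of \cite{goldie}]\label{res:goldie}
Let $d=1$. Suppose that $\E|A_1|^\alpha=1$, that part 1 of Assumption~\ref{ass} holds, that $\log|A_1|$ given $A_1\neq0$ is nonarithmetic, and that $\P(A_1y+B_1=y)<1$ for all $y$. Then $\E\log|A_1|<0$, $t^\alpha\pi(t,\infty)\to c_+$ and $t^\alpha\pi(-\infty,-t)\to c_-$, with $0<c_++c_-<\infty$.
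\end{result}

For $d\ge2$, parts 2 and 3 are known under the standard hypotheses of Kesten's theorem; see \cite{glp} and \cite[Chapter 4]{bdm}. We use nothing from that theory beyond Assumption~\ref{ass}.

\subsection{Exceedance estimates}

A random vector $Z$ is \emph{tame} if $\sup_{t>0}t^\alpha\P(|Z|>t)<\infty$. Bounded vectors and vectors with law $\pi$ are tame. A pair $(s,\rho)$ is \emph{admissible} if $0<s<\alpha$ and $\kappa(s)<\rho<1$. For such a pair, subadditivity (if $s\le1$) or Minkowski's inequality (if $s>1$) gives
\begin{equation}\label{eq:contract}
\E\Big(\sum_{i\ge k}\|\Pi_i\|\Big)^s\le C\rho^k,\qquad k\ge0.
\end{equation}

\begin{lemma}\label{lem:exc}
Let $(s,\rho)$ be admissible, let $X_0$ be tame, and put $V_u(y)=|y/u|^s\1_{\{|y|>u\}}$ for $u>0$. The following bounds hold with constants that do not depend on $u$, $y$ or the time indices.
\begin{enumerate}
\item $\E_yV_u(X_k)\le C(u^{-\alpha}+\rho^k|y/u|^s)$.
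\item For $0\le k_1\le\dots\le k_p$,
\[
\E\big[\1_{\{|X_{k_1}|>u,\dots,|X_{k_{p-1}}|>u\}}V_u(X_{k_p})\big]\le C^pu^{-\alpha}\prod_{i=2}^p\big(u^{-\alpha}+\rho^{k_i-k_{i-1}}\big).
\]
\item For integers $n,q\ge1$, the count $\cN_n(u)=\#\{0\le k\le n:|X_k|>u\}$ satisfies
\[
\|\cN_n(u)\|_q\le C_q\big(nu^{-\alpha}+(nu^{-\alpha})^{1/q}\big).
\]
\item If $Z$ is tame and independent of $(A_k)$, then $\P(\sum_{k\ge0}|\Pi_kZ|>u)\le Cu^{-\alpha}\log u$ for $u\ge2$. The constant depends on $Z$ only through a bound on $\sup_tt^\alpha\P(|Z|>t)$.
\end{enumerate}
\end{lemma}

\subsection{Decorated paths and $\M$-convergence}

The Fr\'echet distance between two continuous curves $g,g'$ defined on $[0,1]$ is
\[
\dd(g,g')=\inf_{\varphi,\varphi'}\ \sup_{r\in[0,1]}|g(\varphi(r))-g'(\varphi'(r))|,
\]
where $\varphi,\varphi'$ are continuous nondecreasing maps of $[0,1]$ onto itself. Curves at distance zero are identified. Let $\K$ be the space of curves in $\R^d$ that start at $0$, and put $\|g\|=\sup_r|g(r)|$. Let $\F$ be the space of curves $\xi=(\tau,z)$ in $[0,1]\times\R^d$, with the norm $|t|\vee|z|$, such that $\tau$ is nondecreasing and onto and $z(0)=0$. We write $0$ for the path with $z\equiv0$. Both spaces are complete and separable.

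We embed the space $\D$ of c\`adl\`ag paths in $\F$ through the completed graph, filling jumps with segments and using the convention $\xi(0-)=0$. For $d=1$ the induced metric is the $M_1'$ metric of \cite{crz}, and $\F$ is the completion of $\D$. Spaces of this kind are due to Whitt \cite[Chapter 15]{whitt}; see also \cite{bps} and, for the description as a completion, \cite{ckm}.

For $\xi=(\tau,z)\in\F$, let $K(\xi)$ be the set of $t\in[0,1]$ such that $z$ is nonconstant on $\tau^{-1}((t-\eta,t+\eta))$ for every $\eta>0$. This set is compact. If $\xi_m\to\xi$, each point of $K(\xi)$ is a limit of points of $K(\xi_m)$. Hence
\[
\F_{<j}=\{\xi\in\F:\#K(\xi)<j\}
\]
is closed. The set $\D_{<j}=\D\cap\F_{<j}$ consists of the step functions with fewer than $j$ jumps.

For a finite or two-sided sequence $y$ with $|y|_1<\infty$, let $\Gamma(y)\in\K$ be the polygonal curve through its partial sums. For $t_1<\dots<t_j$ in $[0,1]$ and $g\in\K^j$, let $\langle t,g\rangle\in\F$ be the path that runs through a translate of $g_i$ at time $t_i$ and is otherwise constant. The following facts are immediate from the definitions.
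\begin{itemize}
\item[(P1)] $\dd(\Gamma(y),\Gamma(y'))\le\sup_k|\sum_{i\le k}(y_i-y_i')|\le|y-y'|_1$.
\item[(P2)] $\dd(\langle t,g\rangle,\langle t,g'\rangle)\le\sum_i\dd(g_i,g_i')$. Moving the times $t_i$ by at most $r$ while keeping their order moves the path by at most $r$. Curves that arrive at the same time are concatenated.
\item[(P3)] If $\xi\in\D$ has $j$ jumps of size at least $1$ that are at least $t\le1$ apart, then $\dd(\xi,\F_{<j})\ge t/2$.
\end{itemize}

In a metric space $\mathbb S$, write $E^\circ$ and $E^-$ for the interior and closure of $E$, $E_r$ for its closed $r$-neighbourhood, and $E^{-r}=((E^c)_r)^c$. Let $\mathbb C\subseteq\mathbb S$ be closed, and consider measures that are finite on sets bounded away from $\mathbb C$. We say that $\nu_n\to\nu$ in $\M(\mathbb S\setminus\mathbb C)$ if $\limsup\nu_n(F)\le\nu(F)$ and $\liminf\nu_n(G)\ge\nu(G)$ for all closed $F$ and open $G$ bounded away from $\mathbb C$. Equivalently, $\nu_n(\phi)\to\nu(\phi)$ for all bounded Lipschitz $\phi$ whose support is bounded away from $\mathbb C$; see \cite[Theorem 2.1]{lrr}.

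\subsection{The cluster measure}

\begin{lemma}\label{lem:fdd}
For each $m\ge0$, as $t\to\infty$,
\[
t^\alpha\P_\pi\big((X_0,\dots,X_m)/t\in\cdot\big)\to\Lambda_m:=\int\P\big((\Pi_ky)_{0\le k\le m}\in\cdot\big)\,\Lambda(dy)
\]
in $\M(\R^{d(m+1)}\setminus\{0\})$. Moreover, $\int\P(\Pi_ky\in\cdot)\,\Lambda(dy)=\Lambda$ on $\R^d\setminus\{0\}$, and
\begin{equation}\label{eq:logmom}
\E\|\Pi_k\|^\alpha\ge1,\qquad \E\|\Pi_k\|^\alpha\log^+\|\Pi_k\|\le Ck,\qquad\gamma<\infty .
\end{equation}
\end{lemma}

The measures $\Lambda_m$ combine into the tail measure, a notion introduced by Samorodnitsky and Owada.

\begin{result}[{\cite[Chapter 5]{ks}, \cite{ps}}]\label{res:tail}
Suppose that a stationary sequence has nonzero limit measures $\Lambda_m$, $m\ge0$, in the sense of Lemma~\ref{lem:fdd}. Then there is a unique measure $\bar\Lambda$ on $(\R^d)^\Z\setminus\{0\}$ whose projection on any $m+1$ consecutive coordinates equals $\Lambda_m$ away from the origin. It is $\sigma$-finite, shift invariant and homogeneous of order $-\alpha$.
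\end{result}

For a nonzero sequence $y$ tending to $0$ at both ends, let $T(y)$ be the first index at which $|y_k|$ is maximal. Let $T'$ be another integer-valued map that commutes with shifts, defined on a shift-invariant set of such sequences. If $G\ge0$ is shift invariant and vanishes outside that set, then
\begin{equation}\label{eq:anchor}
\int_{T=0}G\,d\bar\Lambda=\sum_k\int_{T=0,\,T'=k}G\,d\bar\Lambda=\sum_k\int_{T=-k,\,T'=0}G\,d\bar\Lambda=\int_{T'=0}G\,d\bar\Lambda .
\end{equation}
This is the familiar change of anchor \cite{ps,ks}.

\begin{lemma}\label{lem:cluster}
We have $|y|_1<\infty$ for $\bar\Lambda$-almost all $y$, and $\bar\Lambda(T=0,\,|y|_1>\delta)<\infty$ for all $\delta>0$.
\end{lemma}

The \emph{cluster measure} on $\K$ is
\[
\nu=\bar\Lambda\big(T(y)=0,\ \Gamma(y)\in\cdot\,\big).
\]
It does not charge $0$ and is finite on $\{\|g\|>\delta\}$ for each $\delta>0$. It is nonzero and homogeneous of order $-\alpha$, so its total mass is infinite.

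\section{Main results}\label{sec:main}

In \eqref{eq:Xbar} we take $\mu_n=0$ if $\alpha<1$, $\mu_n=\int_{|y|\le x_n}y\,\pi(dy)$ if $\alpha=1$, and $\mu_n=\mu:=\int y\,\pi(dy)$ if $\alpha>1$. For convenience we replace $\mu_n$ by $0$ whenever $x_n>n^2$. This changes $\bar X_n$ by a deterministic term that tends to $0$ uniformly. We often write $x$ for $x_n$.

\subsection{Tail estimates for the shape of the path over an interval}\label{sec:31}

By an interval we mean a set $J=(a,b]\subseteq(0,1]$, of length $|J|$. Put
\[
J[n]=\{k:(k+1)/n\in J\},\qquad \Xi_n^J=\big((X_k-\mu_n)/x_n\big)_{k\in J[n]},\qquad\Gamma_n^J=\Gamma(\Xi_n^J).
\]
Thus $\Gamma_n^J$ is the curve traced by $\bar X_n-\bar X_n(a)$ over $[a,b]$.

\begin{theorem}\label{thm:block}
Let $x_n/a_n\to\infty$. Suppose either that $X_0\sim\pi$, or that $X_0$ is tame and $\log x_n=o(n)$.
\begin{enumerate}
\item For every interval $J$, $\epsilon_n^{-1}\P(\Gamma_n^J\in\cdot)\to|J|\,\nu$ in $\M(\K\setminus\{0\})$.
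\item For disjoint intervals $J,J'$ and $\delta>0$, $\P(\|\Gamma_n^J\|>\delta,\,\|\Gamma_n^{J'}\|>\delta)=o(\epsilon_n)$.
\end{enumerate}
\end{theorem}

\subsection{Large deviations of all orders}\label{sec:32}

For $j\ge1$, let $\nu^j$ be the product measure and define
\[
\cC_j(\cdot)=\int_{0<t_1<\dots<t_j<1}\nu^j\big\{g\in\K^j:\langle t,g\rangle\in\cdot\,\big\}\,dt .
\]
Since $\dd(\langle t,g\rangle,\F_{<j})\le\min_i\|g_i\|$, this measure is finite on sets bounded away from $\F_{<j}$. It has infinite total mass and does not charge $\F_{<j}$.

\begin{theorem}\label{thm:main}
Fix $j\ge1$ and consider the statement
\begin{equation}\label{eq:main}
\epsilon_n^{-j}\,\P(\bar X_n\in\cdot)\to\cC_j\quad\text{in }\M(\F\setminus\F_{<j}).
\end{equation}
\begin{enumerate}
\item If $X_0$ is tame, $x_n/a_n\to\infty$ and $\log x_n=o(n)$, then \eqref{eq:main} holds.
\item If $X_0\sim\pi$, then \eqref{eq:main} holds if and only if $x_n/a_n\to\infty$ and, in case $j\ge2$, $\log x_n=o(n)$.
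\end{enumerate}
\end{theorem}

If $d=1$ and $\P(A_1<0)>0$, then $\nu$ charges non-monotone curves, so $\F$ cannot be replaced by $\D$. If $A_1\ge0$, it can, and it is then enough to remove the smaller set $\D_{<j}$. This is a stronger statement. For example, $\{\sup\xi\ge1,\ \xi(1)\le0\}$ is bounded away from $\D_{<2}$ but not from $\F_{<2}$.

\begin{theorem}\label{thm:positive}
Let $d=1$ and $A_1\ge0$. Put $c_\pm=\Lambda(\pm y>1)$ and $R=\sum_{k\ge0}\Pi_k$. Then $\nu$ is carried by the segments from $0$ to $z\in\R$, and
\[
\nu(\pm z>t)=\mathfrak c_\pm t^{-\alpha},\qquad \mathfrak c_\pm=c_\pm\,\E\big[R^\alpha-(R-1)^\alpha\big].
\]
If $X_0$ is tame, $x_n/a_n\to\infty$ and $\log x_n=o(n)$, then for every $j\ge1$, in the $M_1'$ metric,
\[
\epsilon_n^{-j}\,\P(\bar X_n\in\cdot)\to\cC_j\quad\text{in }\M(\D\setminus\D_{<j}).
\]
\end{theorem}

\begin{remark}
Take $\alpha>1$ and $x_n=n$. Adding the drift $\mu t$ is a bi-Lipschitz map of $\D$. So Theorem~\ref{thm:positive} gives the two-sided theorem of \cite{crz} under the conditions of Result~\ref{res:goldie} alone.

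It also gives the one-sided theorem of \cite{crz}. If $B_1\ge0$ and $X_0\ge0$, the uncentered path is nondecreasing. A path within distance $\eta$ of a nondecreasing one has downward jumps of size at most $2\eta$. Deleting these jumps shows that it suffices to remove the nondecreasing step functions.

The constants $\mathfrak c_\pm$ agree with the one-jump constants of \cite{mw13}. In \cite{crz} the weight of a jump is printed as $C_\pm\E r_1$, where $r_1$ is the length of a regeneration cycle and $C_\pm$ are the tail constants of its area. The proof there uses a random walk with $n/\E r_1$ steps, which gives $C_\pm/\E r_1$. It is this ratio that corresponds to $\mathfrak c_\pm$.
\end{remark}

\subsection{Large deviations at exponential scales}\label{sec:33}

In this subsection $X_0\sim\pi$ and
\[
n^{-1}\log x_n\to\theta\in(0,\infty],\qquad \ell=\alpha\theta/\gamma .
\]

\begin{theorem}\label{thm:core}
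Let $\theta<\infty$.
\begin{enumerate}
\item The bounds \eqref{eq:sandwich} hold for every $j\ge1$ and every Borel set $E\subseteq\F$ with $\dd(E,\F_{<j})>\ell/2$.
\item If $d=1$, $j\ge2$ and $0<2r<\ell\wedge\frac1{j-1}$, then $\epsilon_n^{-j}\P(\dd(\bar X_n,\F_{<j})>r)\to\infty$.
\end{enumerate}
\end{theorem}

Multiplying $x_n$ by a constant does not change $\theta$. Thus the condition in part 1 really restricts the times of the jumps and not their sizes. To treat general sets, define
\[
\begin{aligned}
I(\xi)&=\gamma\Leb\big(K(\xi)+[0,\ell]\big),& p_n(E)&=\P(\bar X_n\in E)&&\text{if }\theta<\infty,\\
I(\xi)&=\gamma\operatorname{diam}K(\xi),& p_n(E)&=x_n^\alpha\,\P(\bar X_n\in E)&&\text{if }\theta=\infty .
\end{aligned}
\]

\begin{theorem}\label{thm:ldp}
Let $d=1$ and $\P(A_1=0)=0$. Suppose that either
\begin{enumerate}
\item[(a)] $\P(A_1<0)>0$, in which case we put $\mathbb A=\F$; or
\item[(b)] $A_1>0$ and $B_1\ge0$, in which case $\mathbb A$ is the set of nondecreasing paths.
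\end{enumerate}
Let $E\subseteq\F$ be Borel, and bounded away from $0$ if $\theta=\infty$. Then
\begin{equation}\label{eq:ldp}
-\inf_{E^\circ\cap\mathbb A}I\le\liminf_{n\to\infty}\frac1n\log p_n(E)\le\limsup_{n\to\infty}\frac1n\log p_n(E)\le-\lim_{r\downarrow0}\inf_{E_r\cap\mathbb A}I .
\end{equation}
With $\mathbb A=\F$, the upper bound holds for all $d$ under Assumption~\ref{ass} alone.
\end{theorem}

Bounds of the form \eqref{eq:ldp} are called an extended large deviations principle in \cite{bm}. Since $I$ is lower semicontinuous, the upper bound takes the usual form on compact sets. The case of positive $A_1$ and two-sided $B_1$ cannot be added without further hypotheses.

\begin{proposition}\label{prop:counter}
There is a scalar recursion with $A_1\in[1/2,2]$ that satisfies the conditions of Result~\ref{res:goldie} and for which, with $x_n=e^n$, no choice of a function $I:\F\to[0,\infty]$ and a set $\mathbb A$ makes \eqref{eq:ldp} true for all Borel sets $E$.
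\end{proposition}

\section{Proofs of Section~\ref{sec:prelim}}\label{sec:pf2}

\begin{proof}[Proof of Lemma~\ref{lem:exc}]
Let $Z$ be tame and independent of $(A_k)$. Conditioning on $\Pi_k$ gives $\P(|\Pi_kZ|>t)\le Ct^{-\alpha}\E\|\Pi_k\|^\alpha\le Ct^{-\alpha}$. Applying this to the stationary chain, we get
\begin{equation}\label{eq:W}
\P(|W_k|>t)\le Ct^{-\alpha},\qquad k\ge0,\ t>0 .
\end{equation}
The same bound follows for $X_k$ when $X_0$ is tame. Since $s<\alpha$, a vector $Z'$ with such a tail satisfies $\E V_u(Z')\le Cu^{-\alpha}$.

Part 1 follows from $V_u(\Pi_ky+W_k)\le V_u(2\Pi_ky)+V_u(2W_k)$ and \eqref{eq:contract}. For $|y|>u$ it gives $\E_yV_u(X_k)\le C(u^{-\alpha}+\rho^k)V_u(y)$, and part 2 follows by induction and the Markov property. Summing part 2 over $k_1\le\dots\le k_q\le n$ gives $\E\cN_n(u)^q\le C_q\,nu^{-\alpha}(1+nu^{-\alpha})^{q-1}$, which is part 3.

For part 4, let $\cN(t)=\#\{k\ge0:|\Pi_kZ|>t\}$ and fix an integer $q>\alpha$. We have $\E V_t(\Pi_ky)\le C\rho^k|y/t|^s$. The induction just used therefore gives, for $0<t\le u$,
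\[
\E\cN(t)^q\le C\sum_{k\ge0}\E V_t(\Pi_kZ)\le C\sum_{k\ge0}\big(t^{-\alpha}\wedge\rho^kt^{-s}\big)\le Ct^{-\alpha}\log u .
\]
If $\sum_k|\Pi_kZ|>u$, then $\int_0^u\cN(t)\,dt=\sum_k(|\Pi_kZ|\wedge u)\ge u$. By the inequalities of Markov and Minkowski, this has probability at most $u^{-q}(\int_0^u\|\cN(t)\|_q\,dt)^q\le Cu^{-\alpha}\log u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fdd}]
Let $\phi$ be bounded, Lipschitz and zero near $0$. Conditionally on the matrices, the mean of $t^\alpha\phi((\Pi_kX_0/t)_{k\le m})$ converges to $\int\phi((\Pi_ky)_{k\le m})\Lambda(dy)$. It is dominated by $C\max_{k\le m}\|\Pi_k\|^\alpha$, so we may take expectations. Since $\E|W_k|^\alpha<\infty$, we have $\P(|W_k|>\eta t)=o(t^{-\alpha})$ for each $\eta>0$. Hence adding the $W_k$ does not change the limit. The invariance of $\Lambda$ follows because $X_k\sim\pi$.

Invariance gives $\Lambda(|y|>1)\le\Lambda(|y|>1)\,\E\|\Pi_k\|^\alpha$. Next, $\log^+\|\Pi_k\|\le\sum_{i\le k}\log^+\|A_i\|$ and $\|\Pi_k\|\le\|A_k\cdots A_{i+1}\|\,\|A_i\|\,\|\Pi_{i-1}\|$, so the second bound in \eqref{eq:logmom} follows by independence. The two bounds imply $\E[\|\Pi_k\|^\alpha;\|\Pi_k\|\le e^{2Ck}]\ge1/2$. Hence $\kappa(s)\ge e^{-2C\alpha}$ for all $s\in(0,\alpha)$.
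\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Passing to the limit in Lemma~\ref{lem:exc}(2) gives
\[
\bar\Lambda(|y_{k_1}|>t,\dots,|y_{k_q}|>t)\le C^qt^{-\alpha}\rho^{k_q-k_1},\qquad k_1\le\dots\le k_q .
\]
With $\cN(t)=\#\{k\in\Z:|y_k|>t\}$, it follows that $\int_{|y_0|>t}\cN(t)^{q-1}d\bar\Lambda\le C_qt^{-\alpha}$. Taking $q=2$ and using shift invariance, we see that almost every sequence tends to $0$ at both ends. So $T$ is defined, and
\[
\int_{T=0}\cN(t)^q\,d\bar\Lambda=\sum_k\int_{T=0,\,|y_k|>t}\cN(t)^{q-1}d\bar\Lambda=\sum_k\int_{T=-k,\,|y_0|>t}\cN(t)^{q-1}d\bar\Lambda\le C_qt^{-\alpha}.
\]
For $q>\alpha$, Minkowski's inequality shows that $\sum_k(|y_k|\wedge\delta)=\int_0^\delta\cN(t)\,dt$ has an integrable $q$th power on $\{T=0\}$. Both claims follow.
\end{proof}

\section{Proofs of Section~\ref{sec:31}}\label{sec:pf31}

We split each $X_k$ at height $\lambda x_n$. The lower parts are negligible as $\lambda\downarrow0$, and the upper parts form a single cluster. Let $f_u$ be the projection of $\R^d$ onto the closed ball of radius $u$. For a sequence $y$, put $y^{(\lambda)}=(y_k-f_\lambda(y_k))_k$. Let $\Gamma^J_{n,\lambda}=\Gamma(y^{(\lambda)})$ with $y=(X_k/x_n)_{k\in J[n]}$. For a function $f$, put
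\[
S^*(f)=\max_{k\le n}\Big|\sum_{i=0}^{k-1}\big(f(X_i)-\pi(f)\big)\Big| .
\]
In the next two lemmas, $X_0\sim\pi$ and $x_n/a_n\to\infty$. In particular $\epsilon_n\to0$.

\begin{lemma}\label{lem:small}
For every $\delta>0$, $\lim_{\lambda\downarrow0}\limsup_{n\to\infty}\epsilon_n^{-1}\P(S^*(f_{\lambda x_n})>\delta x_n)=0$.
\end{lemma}

\begin{lemma}\label{lem:large}
If $\phi:\K\to[0,1]$ is continuous and $\phi(0)=0$, then
\[
\epsilon_n^{-1}\E\phi(\Gamma^J_{n,\lambda})\to|J|\int_{T=0}\phi(\Gamma(y^{(\lambda)}))\,\bar\Lambda(dy).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
First let $X_0\sim\pi$. For fixed $\lambda$, integrating the tail of $\pi$ shows that $\pi(f_{\lambda x})$ differs by $O(x^{1-\alpha})$ from the centering prescribed for the given $\alpha$. Hence $n|\pi(f_{\lambda x})-\mu_n|/x\to0$. By (P1) and Lemma~\ref{lem:small}, for every $\eta>0$,
\begin{equation}\label{eq:approx}
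\lim_{\lambda\downarrow0}\limsup_{n\to\infty}\epsilon_n^{-1}\P\big(\dd(\Gamma_n^J,\Gamma^J_{n,\lambda})>\eta\big)=0 .
\end{equation}
Let $\phi:\K\to[0,1]$ be Lipschitz and zero on $\{\|g\|\le3\delta\}$. Choose a continuous $\psi$ with $\1_{\{\|g\|>2\delta\}}\le\psi\le\1_{\{\|g\|>\delta\}}$. For $\eta<\delta$,
\[
|\phi(\Gamma_n^J)-\phi(\Gamma^J_{n,\lambda})|\le C\eta\,\psi(\Gamma^J_{n,\lambda})+\1_{\{\dd(\Gamma_n^J,\Gamma^J_{n,\lambda})>\eta\}} .
\]
Take expectations, divide by $\epsilon_n$, and apply Lemma~\ref{lem:large} to $\phi$ and $\psi$. The limiting integrands are dominated by $\1_{\{|y|_1>\delta\}}$, which is integrable on $\{T=0\}$ by Lemma~\ref{lem:cluster}. Moreover $|y^{(\lambda)}-y|_1\to0$ as $\lambda\downarrow0$. Letting $\lambda\downarrow0$ and then $\eta\downarrow0$ gives $\epsilon_n^{-1}\E\phi(\Gamma_n^J)\to|J|\nu(\phi)$. This is part 1.

For part 2, by \eqref{eq:approx} it is enough to bound the probability that both $J[n]$ and $J'[n]$ contain an index with $|X_k|>u=\lambda x$. By Lemma~\ref{lem:exc}(2), this probability is at most
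\[
C\sum_{k\in J[n]}\sum_{k'\in J'[n]}u^{-\alpha}\big(u^{-\alpha}+\rho^{|k-k'|}\big)=O(\epsilon_n^2+x^{-\alpha})=o(\epsilon_n).
\]

Now let $X_0$ be tame and $\log x_n=o(n)$. Run a stationary chain $X^*$ with the same coefficients, so that $X_k-X_k^*=\Pi_k(X_0-X_0^*)$. By Lemma~\ref{lem:exc}(4), $\P(\sum_k|X_k-X_k^*|>\eta x)=O(x^{-\alpha}\log x)=o(\epsilon_n)$. Both parts carry over by (P1).
\end{proof}

The proof of Lemma~\ref{lem:small} uses Gordin's martingale approximation \cite{gordin} and the following inequalities.

\begin{result}[\cite{burk,freedman}]\label{res:mart}
Let $M$ be a martingale in $\R^d$ with $M_0=0$ and increments $D_i$.
\begin{enumerate}
\item For $p>1$, the $L^p$ norms of $|M_n|$, $\max_{k\le n}|M_k|$ and $(\sum_{i\le n}|D_i|^2)^{1/2}$ are comparable, with constants depending only on $p$ and $d$.
\item For $q\ge1$ and random variables $\zeta_i\ge0$, $\|\sum_i\E[\zeta_i\mid\mathcal F_{i-1}]\|_q\le C_q\|\sum_i\zeta_i\|_q$.
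\item If $M$ is real, $|D_i|\le b$ and $\langle M\rangle_n=\sum_{i\le n}\E[D_i^2\mid\mathcal F_{i-1}]$, then
\[
\P\Big(\max_{k\le n}|M_k|\ge t,\ \langle M\rangle_n\le v\Big)\le2\exp\Big(-\frac{t^2}{2(v+bt)}\Big).
\]
\end{enumerate}
\end{result}

For $\alpha\ge2$, put $b_n=\sqrt n$ if $\alpha>2$ and $b_n=\sqrt{n\log n}$ if $\alpha=2$. With $w=n^{1/\alpha}$, Lemma~\ref{lem:exc}(3) gives, for the stationary chain and every integer $q\ge1$,
\begin{equation}\label{eq:Q}
\Big\|\sum_{k=0}^n(|X_k|\wedge w)^2\Big\|_q\le\int_0^w2t\,\|\cN_n(t)\|_q\,dt\le Cn\int_0^wt(1\wedge t^{-\alpha})\,dt\le Cb_n^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $f$ be a real $1$-Lipschitz function with $|f|\le u$, for instance a coordinate of $f_u$. Put $h(y)=\sum_{k\ge0}(\E_yf(X_k)-\E_0f(X_k))$. For $s\in(0,1]$ with $s<\alpha$,
\begin{equation}\label{eq:h}
|h(y)|\le\sum_{k\ge0}\E\big[(\|\Pi_k\||y|)\wedge2u\big]\le C_s\,u\,|y/u|^s .
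\end{equation}
Telescoping gives $h(y)-\E_yh(X_1)=f(y)-\pi(f)$. For a real function $g$ define
\[
M_k(g)=\sum_{i=1}^k\big(g(X_i)-\E[g(X_i)\mid\mathcal F_{i-1}]\big),\qquad M^*(g)=\max_{k\le n}|M_k(g)|+2\max_{k\le n}|g(X_k)| .
\]
Then $\sum_{i<k}(f(X_i)-\pi(f))=M_k(h)+h(X_0)-h(X_k)$, so $S^*(f)\le M^*(h)$. By Result~\ref{res:mart}(1,2) and Jensen's inequality, for integers $q\ge1$,
\begin{equation}\label{eq:bdg}
\|M^*(g)\|_{2q}^2\le C_q\Big\|\sum_{k=0}^ng(X_k)^2\Big\|_q .
\end{equation}

\emph{The case $\alpha<2$.} Use \eqref{eq:h} with some $s>\alpha/2$ for $|y|\le u$, and with some $s<\alpha/2$ for $|y|>u$. This gives $\pi(h^2)\le Cu^{2-\alpha}$. For $u=\lambda x$, \eqref{eq:bdg} with $q=1$ yields $\P(S^*(f)>\delta x)\le C\delta^{-2}\lambda^{2-\alpha}\epsilon_n$, as required.

\emph{The case $\alpha\ge2$.} Fix an integer $q>\alpha/2$ and let $u\ge w=n^{1/\alpha}$. Put $H(t)=t^2\wedge u^2(t/u)^{\alpha/(2q)}$. By \eqref{eq:h}, $h(y)^2\le C_0^2H(|y|)$ for a constant $C_0$. Write $h=h'+h''$, where $h'$ is $h$ clipped to $[-C_0w,C_0w]$. Then
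\[
|h'(y)|\le C_0(|y|\wedge w),\qquad h''(y)^2\le C_0^2\big(H(|y|)-H(w)\big)^+ .
\]
By \eqref{eq:bdg} and Lemma~\ref{lem:exc}(3),
\begin{equation}\label{eq:h2}
\|M^*(h'')\|_{2q}^2\le C\int_w^\infty\|\cN_n(t)\|_q\,dH(t)\le C\int_0^\infty(nt^{-\alpha})^{1/q}dH(t)=Cu^2(nu^{-\alpha})^{1/q}.
\end{equation}
By \eqref{eq:Q} and \eqref{eq:bdg}, $\|M^*(h')\|_{2q}\le Cb_n$.

We use these bounds twice. First take $u=w$ and $f(y)=(|y|\wedge w)^2/(2w)$. Since $w\le b_n$, we obtain
\begin{equation}\label{eq:Qconc}
\|Q-\E Q\|_{2q}\le Cwb_n,\qquad\text{where } Q=\sum_{k<n}(|X_k|\wedge w)^2 .
\end{equation}
Now take $u=\lambda x$, which exceeds $w=x\epsilon_n^{1/\alpha}$ for large $n$, and let $f$ be a coordinate of $f_u$. From \eqref{eq:h2},
\[
\P(M^*(h'')>\delta x)\le C\delta^{-2q}\lambda^{2q-\alpha}\epsilon_n .
\]
Since $|h'|\le C_0w=o(x)$, it remains to show that $\P(\max_{k\le n}|M_k(h')|>\delta x)=o(\epsilon_n)$.

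Put $L=\log(1/\epsilon_n)$ and $v=\delta^2x^2/(6L)$. By \eqref{eq:an}, $L\le\alpha\log(x/a_n)+Ca_n^2/b_n^2$, and therefore $b_n^2=o(v)$. As $\|A_1\|$ and $|B_1|$ are square integrable, $\langle M(h')\rangle_n\le C(n+Q)$. Also $n+\E Q\le Cb_n^2$. So \eqref{eq:Qconc} gives
\[
\P(\langle M(h')\rangle_n>v)\le C(wb_n/v)^{2q}\le C(L\epsilon_n^{1/\alpha})^{2q}=o(\epsilon_n).
\]
Finally $wx=o(v)$. By Result~\ref{res:mart}(3), the remaining probability is at most $2\exp(-\delta^2x^2/(3v))=2\epsilon_n^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Extend the stationary chain to negative times. Put $u=\lambda x$, and call $k$ an exceedance if $|X_k|>u$. Then $\phi(\Gamma^J_{n,\lambda})=\sum_{k\in J[n]}Z_k$, where $Z_k=\phi(\Gamma^J_{n,\lambda})$ if $k$ is the first exceedance in $J[n]$, and $Z_k=0$ otherwise. For $m\ge1$ put
\[
G_m(y)=\phi\big(\Gamma((y_0,\dots,y_m)^{(\lambda)})\big)\,\1_{\{|y_0|>\lambda\ge\max_{1\le i\le m}|y_{-i}|\}} .
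\]
If $[k-m,k+m]\cap\Z\subseteq J[n]$, then $Z_k=G_m((X_{k+i}/x)_i)$ unless $k$ and some $k'\in J[n]$ with $|k-k'|>m$ are both exceedances. By Lemma~\ref{lem:exc}(2), the latter has probability at most $Cu^{-\alpha}(nu^{-\alpha}+\rho^m)$. The remaining $2m$ indices contribute $O(mu^{-\alpha})$. By Lemma~\ref{lem:fdd}, $x^\alpha\E G_m((X_i/x)_i)\to\int G_m\,d\bar\Lambda$, since the discontinuities of $G_m$ form a null set. Hence
\[
\limsup_{n\to\infty}\Big|\epsilon_n^{-1}\E\phi(\Gamma^J_{n,\lambda})-|J|\int G_m\,d\bar\Lambda\Big|\le C\lambda^{-\alpha}\rho^m .
\]
As $m\to\infty$, the integral tends to $\int_{T'=0}\phi(\Gamma(y^{(\lambda)}))\,d\bar\Lambda$ by dominated convergence, where $T'(y)$ is the first index with $|y_k|>\lambda$. Now apply \eqref{eq:anchor}.
\end{proof}

\section{Proofs of Section~\ref{sec:32}}\label{sec:pf32}

Section~\ref{sec:suff} proves the convergence in Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:core}(1). Section~\ref{sec:nec} proves that the conditions on $x_n$ are necessary. Section~\ref{sec:pos} treats nonnegative multipliers.

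We record one consequence of Lemma~\ref{lem:exc}(2). Suppose that $n^{-1}\log x_n\to\theta\in(0,\infty]$. Since $\rho$ can be taken arbitrarily close to $e^{-\gamma}$, we have, for fixed $p$ and uniformly in $0\le k_1<\dots<k_p\le n$,
\begin{equation}\label{eq:multi}
\P\Big(\min_i|X_{k_i}|>x/n^2\Big)\le x^{-\alpha}\exp\Big(-\gamma\sum_{i=2}^p\big((k_i-k_{i-1})\wedge\ell n\big)+o(n)\Big).
\end{equation}

\subsection{Convergence}\label{sec:suff}

We work under the hypotheses of Theorem~\ref{thm:main}(1), in which case we put $\theta=\ell=0$, or under those of Theorem~\ref{thm:core}. The first lemma decouples separated intervals.

\begin{lemma}\label{lem:dec}
Let $J_1,\dots,J_p$ be intervals, listed from left to right, with gaps longer than $\ell$. Put $\Xi_i=\Xi_n^{J_i}$. There are independent vectors $\tilde\Xi_1=\Xi_1,\tilde\Xi_2,\dots,\tilde\Xi_p$, where for $i\ge2$ the vector $\tilde\Xi_i$ has the $\P_\pi$-law of $\Xi_i$, such that $\Delta_i=|\Xi_i-\tilde\Xi_i|_1$ satisfies the following for all $0<\eta<\delta$.
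\begin{enumerate}
\item If $\theta=0$, then $\P(\max_i\Delta_i>\eta)=O(e^{-cn})$.
\item $\P\big(\max_i\Delta_i>\eta,\ \min_i|\Xi_i|_1\vee\min_i|\tilde\Xi_i|_1>\delta\big)=o(\epsilon_n^p)$.
\end{enumerate}
\end{lemma}

Fix $j$ and an integer $N$. Divide $(0,1]$ into the blocks $((m-1)/N,m/N]$, and let $\Gamma_m$ be the curve $\Gamma_n^J$ of the $m$th block. The set of \emph{active} blocks is
\[
\mathcal A_n=\{m\le N:\|\Gamma_m\|>N^{-2}\}.
\]
A set $\mathbf m=\{m_1<\dots<m_j\}$ is \emph{spread} if $(m_{i+1}-m_i)/N>\ell+3/N$ for all $i<j$. Write $\Gamma_{\mathbf m}=(\Gamma_{m_i})_{i\le j}$.

\begin{lemma}\label{lem:blocks}
Let $\mathbf m$ be spread.
\begin{enumerate}
\item $\epsilon_n^{-j}\P(\Gamma_{\mathbf m}\in\cdot)\to N^{-j}\nu^j$ in $\M(\K^j\setminus\{g:\min_i\|g_i\|=0\})$.
\item $\P(\mathbf m\subsetneq\mathcal A_n)=o(\epsilon_n^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), of sufficiency in Theorem~\ref{thm:main}(2), and of Theorem~\ref{thm:core}(1)]
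Let $\hat X_n$ be the path that runs through $\Gamma_m$ at time $m/N$ for each $m\in\mathcal A_n$ and is otherwise constant. Passing from $\bar X_n$ to $\hat X_n$ changes times by at most $1/N$ and positions by at most $N\cdot N^{-2}$. So $\dd(\bar X_n,\hat X_n)\le1/N$.

Let $F$ be closed with $\dd(F,\F_{<j})>\ell/2$. Take $N$ so large that $\dd(F_{2/N},\F_{<j})>(\ell+3/N)/2$. Suppose that $\mathcal A_n$ contains no spread set. A greedy choice then covers $\mathcal A_n/N$ by at most $j-1$ intervals of length $\ell+3/N$. By (P2), $\dd(\hat X_n,\F_{<j})\le(\ell+3/N)/2$, and so $\bar X_n\notin F$. Lemma~\ref{lem:blocks} and (P2) now give
\[
\limsup_{n\to\infty}\frac{\P(\bar X_n\in F)}{\epsilon_n^j}\le\sum_{\mathbf m\text{ spread}}N^{-j}\nu^j\{g:\langle\mathbf m/N,g\rangle\in F_{1/N}\}\le\cC_j(F_{2/N}).
\]
The right side is finite and decreases to $\cC_j(F)$ as $N\to\infty$.

Let $G$ be open with $\dd(G,\F_{<j})>\ell/2$. The events $\{\mathcal A_n=\mathbf m\}$ are disjoint, so Lemma~\ref{lem:blocks} gives
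\[
\liminf_{n\to\infty}\frac{\P(\bar X_n\in G)}{\epsilon_n^j}\ge\sum_{\mathbf m\text{ spread}}N^{-j}\nu^j\Big\{g:\min_i\|g_i\|>N^{-2},\ \langle\mathbf m/N,g\rangle\in G^{-1/N}\Big\}.
\]
Write the sum as an integral over $t$, with $m_i=\lceil Nt_i\rceil$. If $\langle t,g\rangle\in G$, then all $g_i$ are nonzero, and all gaps $t_{i+1}-t_i$ exceed $\ell$ by (P2). So $(t,g)$ is counted for all large $N$. By Fatou's lemma, the lower limit of the sum as $N\to\infty$ is at least $\cC_j(G)$.

It remains to consider $j=1$ and $X_0\sim\pi$ with no upper bound on $x_n$. In this case Lemma~\ref{lem:blocks} is contained in Theorem~\ref{thm:block}, and the argument above applies with $\ell=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Let $\ell'>\ell$ be a lower bound for the gaps, and let $e_i=\max J_i[n]$. For $i\ge2$, start a new chain at time $e_{i-1}$ from an independent sample of $\pi$ and drive it with the same coefficients. Let $\tilde\Xi_i$ be its normalized values on $J_i[n]$. This vector depends only on the new sample and the coefficients with indices in $(e_{i-1},e_i]$. So the $\tilde\Xi_i$ are independent.

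Since $\gamma\ell'>\alpha\theta$, we can choose an admissible pair with $\ell'\log(1/\rho)>\alpha\theta$. By \eqref{eq:contract} and Markov's inequality,
\begin{equation}\label{eq:Delta}
\P(\Delta_i>\eta\mid\mathcal F_{e_{i-1}})\le C\rho^{\ell'n}\big(1+|X_{e_{i-1}}/x|^s\big).
\end{equation}
As $\sup_k\E|X_k|^s<\infty$, part 1 follows. It implies part 2 when $\theta=0$.

Let $\theta>0$, so that $\mu_n=0$ for large $n$. Put $H_l=\{|\Xi_l|_1>\delta-\eta\}$ and $\tilde H_l=\{|\tilde\Xi_l|_1>\delta-\eta\}$. The event in part 2 is contained in the union over $i\ge2$ of
\begin{equation}\label{eq:cover}
H_1\cap\dots\cap H_{i-1}\cap\{\Delta_i>\eta\}\cap\tilde H_{i+1}\cap\dots\cap\tilde H_p .
\end{equation}
Indeed, take the last $i$ with $\Delta_i>\eta$ if $\min_l|\Xi_l|_1>\delta$, and the first such $i$ otherwise.

Each $H_l$ or $\tilde H_l$ requires a value of norm larger than $u=x/n^2$ on $J_l[n]$. The events $\tilde H_l$, $l>i$, are independent of each other and of the rest of \eqref{eq:cover}, and each has probability at most $x^{-\alpha}e^{o(n)}$. Apply \eqref{eq:Delta}, the bound $|y/x|^s\le1+V_u(y)$, and Lemma~\ref{lem:exc}(2) with $\rho^{\ell'n}\le u^{-\alpha}$. It follows that \eqref{eq:cover} has probability at most $x^{-(p-1)\alpha}\rho^{\ell'n}e^{o(n)}=o(\epsilon_n^p)$.
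\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Apply Lemma~\ref{lem:dec} to the blocks in $\mathbf m$. For $\tilde\Gamma=(\Gamma(\tilde\Xi_i))_i$, the convergence in part 1 follows from independence and Theorem~\ref{thm:block}(1). We transfer it by the asymptotic equivalence argument of \cite[Section 2.3]{crz}. Let $\phi$ be bounded, Lipschitz, and zero when $\min_i\|g_i\|\le2\delta$. Outside the event in Lemma~\ref{lem:dec}(2), (P1) gives
\[
|\phi(\Gamma_{\mathbf m})-\phi(\tilde\Gamma)|\le C\eta\,\1_{\{\min_i\|\Gamma(\tilde\Xi_i)\|>\delta\}} .
\]
The right side has mean $O(\eta\epsilon_n^j)$, and $\eta$ is arbitrary. This proves part 1.

For part 2, fix $m\notin\mathbf m$. We bound the probability that all blocks in $\mathbf m\cup\{m\}$ are active.

Suppose that $m$ is adjacent to some $m_i$. Merge these two blocks. The resulting $j$ intervals still have gaps longer than $\ell$. Lemma~\ref{lem:dec}(2), with $\delta=N^{-2}$ and $\eta=\delta/2$, lets us replace them by independent vectors and the threshold $\delta$ by $\delta/2$, up to an error $o(\epsilon_n^j)$. By Theorem~\ref{thm:block}, the merged interval contributes a factor $o(\epsilon_n)$ and each other interval a factor $O(\epsilon_n)$.

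Suppose that $m$ is adjacent to no $m_i$. If $\theta=0$, Lemma~\ref{lem:dec} applies to all $j+1$ blocks and gives the bound $O(\epsilon_n^{j+1})$. If $\theta>0$, each active block contains an index with $|X_k|>x/n^2$. Adding $m$ either creates a new gap of length at least $1/N$, or splits a gap into two of length at least $1/N$ and total length more than $\ell+1/N$. In both cases the sum in \eqref{eq:multi} is at least $n((j-1)\ell+\ell\wedge N^{-1})$. Summing over the indices gives the bound $x^{-j\alpha}\exp(-\gamma(\ell\wedge N^{-1})n+o(n))=o(\epsilon_n^j)$.
\end{proof}

\subsection{Necessity of the conditions on $x_n$}\label{sec:nec}

Here $X_0\sim\pi$. For small $x_n$ the obstruction comes from the ordinary fluctuations of the sum. For large $x_n$ it comes from the time the chain needs to climb to a high level.

\begin{lemma}\label{lem:fluct}
Let $\alpha\ge2$ and $S_k=\sum_{i<k}(X_i-\mu)$. There is a $c_0\in(0,1)$ such that, for each large $k$, some unit vector $e$ satisfies $\P(e\cdot S_k>c_0b_k)\ge c_0$.
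\end{lemma}

\begin{lemma}\label{lem:climb}
For each $\eta>0$ there is a $\beta>0$ such that $\P(|X_0|\le u^{2/3},\,|X_k|>u)\le\eta u^{-\alpha}$ for all large $u$ and all $0\le k\le\beta\log u$.
\end{lemma}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(2)]
Assume \eqref{eq:main}. Since $\cC_j$ has infinite mass, $\epsilon_n\to0$. For $\alpha<2$ this says that $x_n/a_n\to\infty$. Moreover,
\begin{equation}\label{eq:O}
\P(\dd(\bar X_n,\F_{<j})\ge r)=O(\epsilon_n^j)\qquad\text{for every }r>0 .
\end{equation}

Let $\alpha\ge2$, and suppose that $x_n\le Ca_n$ along a subsequence. Put $L=\log(1/\epsilon_n)$, so that $L\to\infty$ and $L\le C\log n$. We have $x^2\le Cb_n^2L$. This is clear if $x\le b_n$, and otherwise it follows from $L\ge\log(b_n^\alpha/n)\ge ca_n^2/b_n^2$. Put
\[
m=\Big\lfloor\frac L{2\log(1/c_0)}\Big\rfloor,\qquad k=\lfloor n/m\rfloor .
\]
Then $mb_k\ge c\sqrt m\,b_n\ge cx$.

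Cut the first $mk$ indices into $m$ pieces of length $k$. At the start of each piece, launch a new chain from an independent sample of $\pi$, with the same coefficients. By Lemma~\ref{lem:fluct}, with probability at least $c_0^m\ge\epsilon_n^{1/2}$ all $m$ new centered sums exceed $c_0b_k$ in the direction $e$. By Lemma~\ref{lem:exc}(4), the probability that some new sum differs from the original one by more than $c_0b_k/2$ is at most
\[
Cmb_k^{-\alpha}\log b_k\le Cm^{\alpha+1}x^{-\alpha}\log n=o(\epsilon_n).
\]
So with probability at least $\epsilon_n^{1/2}/2$, the process $e\cdot\bar X_n$ increases by at least $c/m$ over every piece. It then oscillates by at least $c/(3j)$ on every time interval of length $1/(2j)$. A path in $\F_{<j}$ is constant on some open interval of length $1/j$. Hence $\dd(\bar X_n,\F_{<j})\ge(c\wedge1)/(6j)$, which contradicts \eqref{eq:O}.

Finally, let $j\ge2$, and suppose that $\log x_n\ge\theta n$ along a subsequence, for some $\theta>0$. Apply Lemma~\ref{lem:climb} with $u=x^{3/2}$ and $\eta=\Lambda(|y|>1)/(2j)$. Fix $t>0$ with $jt<1\wedge\beta\theta$, and put $k=\lfloor tn\rfloor$. By stationarity,
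\[
\P\big(|X_{ik}|>x\text{ for }0\le i<j\big)\ge\P(|X_{(j-1)k}|>u)-(j-1)\eta u^{-\alpha}\ge cx^{-3\alpha/2}.
\]
On this event $\dd(\bar X_n,\F_{<j})\ge t/3$ by (P3). Since $\epsilon_n^j\le n^jx^{-2\alpha}$, this contradicts \eqref{eq:O}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
Put $Y_i=X_i-\mu$ and $\bar A=\E A_1$. By \eqref{eq:contract} with $s=1$, $\|\bar A^i\|$ decays geometrically. The vectors $D_i=Y_i-\bar AY_{i-1}$ are martingale differences, and
\[
\sum_{i=1}^kD_i=(\mathrm{Id}-\bar A)S_k+Y_k-Y_0,\qquad Y_i=\bar A^iY_0+\sum_{l=1}^i\bar A^{i-l}D_l .
\]
Let $U=(\sum_{i=0}^k|Y_i|^2)^{1/2}$. Young's convolution inequality gives $cU-C|Y_0|\le(\sum_{i\le k}|D_i|^2)^{1/2}\le CU$. By Result~\ref{res:mart}(1), for $1<p<2$,
\[
c\|U\|_p-C\le\|S_k\|_p\le C\|U\|_p .
\]
Let $w=k^{1/\alpha}$ and $Q=\sum_{i=0}^k(|Y_i|\wedge w)^2$. Then $\E Q\ge cb_k^2$ because $\Lambda\ne0$, and $\|Q\|_2\le Cb_k^2$ by \eqref{eq:Q}. The Paley--Zygmund inequality gives $\P(Q\ge cb_k^2)\ge c$, so $\|U\|_p\ge cb_k$. On the other hand,
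\[
\|U\|_p\le(\E Q)^{1/2}+\big((k+1)\E[|Y_0|^p;|Y_0|>w]\big)^{1/p}\le Cb_k+Cw\le Cb_k .
\]
Thus $\|S_k\|_{4/3}$ and $\|S_k\|_{3/2}$ are both of order $b_k$, and H\"older's inequality gives $\E|S_k|\ge cb_k$. Since $\E S_k=0$, some coordinate vector $e$ has $\E(e\cdot S_k)^+\ge cb_k$. The claim follows from H\"older's inequality and $\|S_k\|_{3/2}\le Cb_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:climb}]
Let $\lambda>0$, and choose a Lipschitz $\phi$ with $\1_{\{|y|>1+2\lambda\}}\le\phi\le\1_{\{|y|>1+\lambda\}}$. By compactness, $t^\alpha\E\phi(MX_0/t)\to\Lambda(\phi\circ M)$ uniformly over matrices $M$ of norm one. By scaling, uniformly over $\|M\|\le u^{1/3}$,
\[
\big|u^\alpha\E\phi(MX_0/u)-\Lambda(\phi\circ M)\big|\le o(1)\|M\|^\alpha\qquad\text{as }u\to\infty .
\]
Also $\Lambda(\phi\circ M)\le C\|M\|^\alpha$ for all $M$, and $\E\Lambda(\phi\circ\Pi_k)=\Lambda(\phi)$ by Lemma~\ref{lem:fdd}. Using \eqref{eq:logmom}, we get for $k\le\beta\log u$
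\[
u^\alpha\E\big[\phi(\Pi_kX_0/u);\|\Pi_k\|\le u^{1/3}\big]\ge\Lambda(\phi)-C\,\E\big[\|\Pi_k\|^\alpha;\|\Pi_k\|>u^{1/3}\big]-o(1)\ge\Lambda(\phi)-C\beta-o(1).
\]
The integrand on the left vanishes unless $|X_0|>u^{2/3}$ and $|\Pi_kX_0|>(1+\lambda)u$. By independence and \eqref{eq:W}, $\P(|X_0|>u^{2/3},|W_k|>\lambda u)=o(u^{-\alpha})$ uniformly in $k$. Therefore
\[
u^\alpha\P(|X_0|>u^{2/3},\,|X_k|>u)\ge\Lambda(\phi)-C\beta-o(1).
\]
Subtract this from $u^\alpha\P(|X_k|>u)=\Lambda(|y|>1)+o(1)$, and take $\lambda$ and $\beta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}\label{sec:pos}

We have to rule out jumps of opposite sign that are close in time. For a finite real sequence $y$, let $\operatorname{alt}_\delta(y)$ be the largest number of successive disjoint stretches of indices whose sums alternate in sign and exceed $\delta$ in modulus. The next two lemmas hold under the hypotheses of Theorem~\ref{thm:positive}.

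\begin{lemma}\label{lem:alt}
For each $\delta>0$ there is a $C_\delta$ such that, for all intervals $J$ and all $m\ge1$,
\[
\limsup_{n\to\infty}\epsilon_n^{-m}\,\P(\operatorname{alt}_\delta(\Xi_n^J)\ge m)\le(C_\delta|J|)^m .
\]
\end{lemma}

\begin{lemma}\label{lem:near}
For each $\eta>0$ and $j\ge1$,
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\epsilon_n^{-j}\,\P\big(\dd(\bar X_n,\D_{<j})\ge\eta,\ \dd(\bar X_n,\F_{<j})<1/N\big)=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Lemma~\ref{lem:fdd}, the nonzero coordinates of $\bar\Lambda$-almost every $y$ have the same sign. So $\Gamma(y)$ is the segment from $0$ to $z=\sum_ky_k$. On $\{z>t\}$, let $T'$ be the largest $k$ with $\sum_{i\ge k}y_i>t$. By \eqref{eq:anchor},
\[
\nu(z>t)=\bar\Lambda(T'=0)=\E\,\Lambda\{y_0:y_0R>t\ge y_0(R-1)\}=\mathfrak c_+t^{-\alpha}.
\]
The negative tail is treated in the same way. In particular $\cC_j$ is carried by $\D$, and it is finite on sets bounded away from $\D_{<j}$.

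An open subset of $\D$ has the form $G\cap\D$ with $G$ open in $\F$. Apply Theorem~\ref{thm:main} to $G\cap\{\dd(\cdot,\F_{<j})>1/N\}$ and let $N\to\infty$. This gives the lower bound. A closed subset of $\D$ has the form $F\cap\D$ with $F$ closed in $\F$. If it is bounded away from $\D_{<j}$, apply Theorem~\ref{thm:main} to $F\cap\{\dd(\cdot,\F_{<j})\ge1/N\}$, and bound the remainder by Lemma~\ref{lem:near}. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
At the cost of a factor $2$, fix the sign of the first stretch. Let $\sigma_1$ be the first index in $J[n]$ at which such a stretch ends. Let $\sigma_{i+1}$ be the first index at which a stretch of the next sign, starting after $\sigma_i$, ends. These are stopping times, and the event in question forces $\sigma_m\in J[n]$. By Theorem~\ref{thm:block},
\[
\P(\sigma_1\in J[n])\le\P(\|\Gamma_n^J\|>\delta/2)\le(C|J|+o(1))\epsilon_n .
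\]
Suppose that the $i$th stretch has a positive sum. By minimality, $X_{\sigma_i}>\mu_n$. Since $A_1\ge0$, the chain after $\sigma_i$ lies above the chain restarted from $\mu_n$. So a stretch with sum below $-\delta$ for the former is also one for the latter. The case of a negative sum is symmetric. Comparing the restarted chain with a stationary one, we obtain
\[
\P(\sigma_{i+1}\in J[n]\mid\mathcal F_{\sigma_i})\le\P_\pi(\|\Gamma_n^J\|>\delta/4)+\P_\pi\Big(\sum_k|\Pi_k(\mu_n-X_0)|>\delta x/2\Big).
\]
The first term is at most $(C|J|+o(1))\epsilon_n$. By Lemma~\ref{lem:exc}(4) with $Z=(\mu_n-X_0)/(1+|\mu_n|)$, the second is at most $C(1+|\mu_n|)^\alpha x^{-\alpha}\log x$. This is $o(\epsilon_n)$, because $\log x=o(n)$ and either $\mu_n=0$, or $x\le n^2$ and $|\mu_n|\le C\log n$. Multiplying the bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Put $\delta=\eta/(2j)$ and let $N>10j/\eta$. Suppose that $\dd(\bar X_n,\xi)<1/N$ with $\xi\in\F_{<j}$. Mark each block $((m-1)/N,m/N]$ that lies at distance less than $1/N$ from $K(\xi)$. The marked blocks form $p\le j-1$ intervals $J_1,\dots,J_p$, each of length at most $3j/N$, with positive gaps. On the closure of each of the at most $j$ complementary intervals, $\bar X_n$ oscillates by at most $2/N$.

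We claim that
\begin{equation}\label{eq:claim}
\sum_{l\le p}\operatorname{alt}_\delta(\Xi_n^{J_l})<j\quad\Longrightarrow\quad\dd(\bar X_n,\D_{<j})<\eta .
\end{equation}
Let $S_0=0,S_1,\dots$ be the partial sums of $\Xi_n^{J_l}$. Put $\zeta_0=0$, and let $\zeta_k$ be the point of $[S_k-\delta,S_k+\delta]$ closest to $\zeta_{k-1}$. Then $S_k=\zeta_k+\delta$ after an upward move of $\zeta$, and $S_k=\zeta_k-\delta$ after a downward move. Group the nonzero moves of $\zeta$ into maximal runs of equal sign, ending at $k_1<k_2<\cdots$, and put $k_0=0$. The increments $S_{k_i}-S_{k_{i-1}}$ alternate in sign and exceed $\delta$ in modulus. So there are at most $\operatorname{alt}_\delta(\Xi_n^{J_l})$ runs.

Consider the path that has the increments of $\zeta$ on each $J_l$ and is constant elsewhere. It is uniformly within $j\delta+2j/N$ of $\bar X_n$. Merging each run into a single jump moves it by at most $3j/N$, by (P2). This proves \eqref{eq:claim}.

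On the event in the lemma there are therefore integers $m_l\ge0$ with $\sum_lm_l=j$ and $\operatorname{alt}_\delta(\Xi_n^{J_l})\ge m_l$ for all $l$. There are at most $CN^{j-1}$ choices of the intervals and the integers. Fix one. If $|y-y'|_1\le\delta/2$, then $\operatorname{alt}_\delta(y)\le\operatorname{alt}_{\delta/2}(y')$. So Lemma~\ref{lem:dec}(1) and Lemma~\ref{lem:alt} bound its probability by $((3jC_{\delta/2}/N)^j+o(1))\epsilon_n^j$. The upper limit in the lemma is thus at most $C/N$.
\end{proof}

\section{Proofs of Section~\ref{sec:33}}\label{sec:pf33}

Here $\mu_n=0$ for large $n$. Theorem~\ref{thm:core}(1) was proved in Section~\ref{sec:suff}. For $d=1$ we have $\kappa(s)=\E|A_1|^s$, and $\E|A_1|^\alpha=1$ by Assumption~\ref{ass} and \eqref{eq:logmom}.

\begin{proof}[Proof of Theorem~\ref{thm:core}(2)]
Choose $t$ with $2r<t<\ell\wedge\frac1{j-1}$, and put $k=\lfloor tn\rfloor$. Cram\'er's theorem \cite[Corollary 2.2.19]{dz} states that $k^{-1}\log\P(\zeta_1+\dots+\zeta_k\ge0)\to\inf_{s\ge0}\log\E e^{s\zeta_1}$ for i.i.d.\ real $\zeta_i$. Applied to $\log|A_i|$ given $A_i\ne0$, it yields $\P(|\Pi_k|\ge1)=e^{-\gamma k+o(k)}$. So with probability at least $e^{-(j-1)\gamma tn+o(n)}$ we have $|\Pi_{ik}|\ge1$ for $0\le i<j$.

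Fix such coefficients. The initial states for which some $|X_{ik}|$ is at most $x$ lie in $j$ intervals of length at most $2x$. These intervals miss at least one of the sets $\{4lx<|y|\le(4l+1)x\}$, $1\le l\le j+1$, and each of these sets has $\pi$-mass at least $cx^{-\alpha}$. By (P3),
\[
\P(\dd(\bar X_n,\F_{<j})>r)\ge x^{-\alpha}e^{-(j-1)\gamma tn+o(n)} .
\]
Since $\gamma t<\alpha\theta$, this is exponentially larger than $\epsilon_n^j$.
\end{proof}

The upper bound in Theorem~\ref{thm:ldp} is a union bound. For the lower bound we keep the chain at a height that is invisible in $\bar X_n$ but only $o(n)$ steps away from $x_n$. From there we build each jump out of short pulses. Put
\[
m=n^{2/3},\qquad v=xe^{-2m},\qquad u=x/n^2,
\]
and call a state $y$ \emph{parked} if $ve^{-m/2}\le|y|\le2v$. In the next two lemmas, $d=1$ and $\P(A_1=0)=0$.

\begin{lemma}\label{lem:moves}
For all large $n$, the following hold uniformly over parked $y$ and $k\le n$.
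\begin{enumerate}
\item Let $\mathcal E_k=\{v\le|X_k|\le2v,\ \max_{i\le k}|X_i|\le u\}$. Then $\P_\pi(\mathcal E_k)\ge x^{-\alpha}$. If $\ell'>\ell$ is fixed and $k\ge\ell'n$, then also $\P_y(\mathcal E_k)\ge x^{-\alpha}$.
\item $\P_y(xe^{-4m}\le|X_i|\le u\text{ for all }i\le k)\ge e^{-\gamma k-Cm}$.
\item $\P_y(\max_{i\le n}|X_i|\le u)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pulse}
There are constants $c_1,C_1$ such that the following holds for each $\lambda\in(0,1)$ and all large $n$. Let $xe^{-4m}\le|y|\le x/n$, and prescribe a sign, which must be that of $y$ if $A_1>0$. Then there are a stopping time $\sigma\le Cm$ and an event in $\mathcal F_\sigma$ of $\P_y$-probability at least $e^{-Cm}$ on which $X_\sigma$ is parked, $\sum_{i=1}^\sigma X_i$ has the prescribed sign, and
\[
c_1\lambda x\le\Big|\sum_{i=1}^\sigma X_i\Big|\le\sum_{i=1}^\sigma|X_i|\le C_1\lambda x .
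\]
\end{lemma}

We call the event in Lemma~\ref{lem:pulse} a \emph{pulse}.

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
If $K(\xi)=\{t_1<\dots<t_p\}$ with $p\ge1$, then
\begin{equation}\label{eq:Istep}
I(\xi)=\alpha\theta+\gamma\sum_{i=2}^p\big((t_i-t_{i-1})\wedge\ell\big),
\end{equation}
where the term $\alpha\theta$ is omitted if $\theta=\infty$.

\emph{Upper bound.} Fix $r>0$ and put $I_0=\inf_{E_r\cap\mathbb A}I$. We may assume that $0\notin E_r$. For $\theta=\infty$ this holds when $r$ is small, and for $\theta<\infty$ there is otherwise nothing to prove. Let $\xi_n$ be obtained from $\bar X_n$ by deleting the jumps with $|X_k|\le u$. Then $\xi_n\in\mathbb A$ and $\dd(\bar X_n,\xi_n)\le1/n$. So for large $n$, $\bar X_n\in E$ implies $\xi_n\ne0$ and $I(\xi_n)\ge I_0$.

Cover $[0,1]$ by a fixed finite number of intervals of length at most $\ell$. In each, keep only the first and the last point of $K(\xi_n)$. This does not change the value of \eqref{eq:Istep}. There are at most $n^C$ possibilities for the set of points kept. By \eqref{eq:multi}, each contributes at most $e^{-nI_0+o(n)}$ to $p_n(E)$. This argument applies for every $d$.

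\emph{Lower bound.} Let $\xi=(\tau,z)\in E^\circ\cap\mathbb A$. If $\xi=0$, then $\theta<\infty$ and $p_n(E)\to1$. So let $\xi\ne0$. Take a fine partition $(r_i)$ of the parameter interval. Replace each nonzero increment $z(r_i)-z(r_{i-1})$ by a jump at a time near $\tau(r_i)$, choosing these times distinct, in order, and in $(0,1)$. For such an increment, $[\tau(r_{i-1}),\tau(r_i)]$ meets $K(\xi)$. The resulting step function $\zeta\in\mathbb A$ is therefore as close to $\xi$ as we like, with $K(\zeta)$ in an arbitrarily small neighbourhood of the compact set $K(\xi)$. Hence $I(\zeta)$ exceeds $I(\xi)$ by as little as we like. It is thus enough to prove $\liminf n^{-1}\log p_n(E)\ge-I(\zeta)$ for
\[
\zeta=\sum_{i=1}^pz_i\1_{[t_i,1]}\in E^\circ\cap\mathbb A,\qquad 0<t_1<\dots<t_p<1,\quad z_i\ne0 .
\]

Put $k_i=\lfloor nt_i\rfloor$ and fix $\lambda\in(0,1)$. We require the following of the chain.
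\begin{itemize}
\item Up to time $k_1$, the event $\mathcal E_{k_1}$ occurs.
\item From time $k_i$ on, pulses with the sign of $z_i$ occur until their total exceeds $|z_i|x$ in modulus. This takes at most $|z_i|/(c_1\lambda)+1$ pulses, hence $O(m)$ steps, and ends in a parked state. In case (b), all $z_i$ and all these states are positive.
\item For $i<p$, until time $k_{i+1}$, the event of Lemma~\ref{lem:moves}(2) occurs if $t_{i+1}-t_i\le\ell$, and that of Lemma~\ref{lem:moves}(1) occurs otherwise.
\item After the last pulse, $|X_k|\le u$ up to time $n$.
\end{itemize}
By the strong Markov property, all this has probability at least
\[
x^{-\alpha}\exp\Big(-\gamma n\sum_{i=2}^p\big((t_i-t_{i-1})\wedge\ell\big)-o(n)\Big).
\]
On this event, the indices outside the pulses contribute at most $1/n$ to $\bar X_n$. The $i$th group of pulses occupies a time interval that shrinks to $t_i$. Its normalized partial sums stay within $O(\lambda)$ of a monotone sequence from $0$ to $z_i$. So $\dd(\bar X_n,\zeta)\le Cp\lambda+o(1)$, and $\bar X_n\in E$ if $\lambda$ is small and $n$ is large. Now use \eqref{eq:Istep}.
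\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
Note that $v/u$ tends to $0$ faster than any power of $n$. Part 3 follows by summing Lemma~\ref{lem:exc}(1) over $i\le n$.

For part 1, $\P_\pi(\mathcal E_k)\ge cv^{-\alpha}-Cnu^{-\alpha}\ge x^{-\alpha}$. Now let $k\ge\ell'n$, and choose an admissible pair with $\rho^{\ell'n}\le x^{-\alpha}$ for large $n$. Coupling with a stationary chain and using \eqref{eq:contract}, we get
\[
\P_y(v\le|X_k|\le2v)\ge\pi\{y':5v/4\le|y'|\le7v/4\}-C\rho^k\ge cv^{-\alpha}.
\]
For $i\le k$, two applications of Lemma~\ref{lem:exc}(1) give
\begin{align*}
\P_y(|X_i|>u,\,|X_k|>v/2)&\le C\big(u^{-\alpha}+\rho^i(v/u)^s\big)\big(v^{-\alpha}+\rho^{k-i}(u/v)^s\big)\\
&\le Cv^{-\alpha}\big(u^{-\alpha}+(v/u)^{\alpha-s}+(v/u)^s\big)+C\rho^k=o(v^{-\alpha}/n).
\end{align*}
Summing over $i$ and subtracting proves part 1.

For part 2, the function $s\mapsto\E|A_1|^s$ is continuous on $[0,\alpha]$, equals $1$ at both ends, and is less than $1$ inside. So it has a minimizer $s\in(0,\alpha)$. Let $\P^*$ be the law under which the $(A_i,B_i)$ are i.i.d.\ with density $e^\gamma|A_i|^s$ with respect to their original law. Under $\P^*$, $\log|A_1|$ has mean zero and finite variance, and $|B_1|^{\alpha-s}$ is integrable by H\"older's inequality. By the inequalities of Kolmogorov and Markov, the event
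\[
\Omega_k=\big\{\big|\log|\Pi_i|\big|\le m\text{ and }|B_i|\le\sqrt x\text{ for }1\le i\le k\big\}
\]
has $\P^*$-probability at least $1/2$. Hence $\P(\Omega_k)=e^{-\gamma k}\E^*[|\Pi_k|^{-s};\Omega_k]\ge e^{-\gamma k-sm}/2$. On $\Omega_k$ we have $X_i=\Pi_i(y+\sum_{l\le i}B_l/\Pi_l)$, and the sum has modulus at most $n\sqrt x\,e^m\le|y|/2$. So $|y|e^{-m}/2\le|X_i|\le3|y|e^m/2$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pulse}]
Choose points $\mathsf a_0,\mathsf a_1$ in the support of $A_1$ with $0<|\mathsf a_0|<1<|\mathsf a_1|$. If $\P(A_1<0)>0$, choose also a negative support point $\mathsf a_2$. An $\mathsf a_i$-step is a step with $|A_k-\mathsf a_i|\le\eta_0$ and $|B_k|\le M$. Here $\eta_0$ is small, and $M$ is so large that each kind of step has positive probability. For large $n$, an $\mathsf a_i$-step multiplies any state of modulus at least $xe^{-5m}$ by a factor within $2\eta_0$ of $\mathsf a_i$.

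Make $\mathsf a_1$-steps until the modulus of the state is at least $\lambda x$. The sign of the resulting state can be reversed by one more $\mathsf a_1$-step if $\mathsf a_1<0$, and by an initial $\mathsf a_2$-step if $\mathsf a_1>0$ and $\mathsf a_2$ exists. Call the final state $Y$, so that $\lambda x\le|Y|\le C\lambda x$. Then make $\mathsf a_0$-steps until the modulus is at most $2v$. The state is now parked. The whole procedure takes at most $Cm$ steps, so it succeeds with probability at least $e^{-Cm}$.

The moduli of the states decrease geometrically on both sides of $Y$, so their sum is at most $C|Y|$. The numbers of steps on both sides tend to infinity with $n$. Hence, for small $\eta_0$ and large $n$, the sum of the states divided by $Y$ is as close as we like to
\[
\sum_{i\ge0}\mathsf a_1^{-i}+\sum_{i\ge1}\mathsf a_0^i=\frac{\mathsf a_1-\mathsf a_0}{(\mathsf a_1-1)(1-\mathsf a_0)} .
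\]
This number is nonzero, and it is positive if $A_1>0$. Choosing the sign of $Y$ accordingly completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take $A_1\in[1/2,2]$ with $\E A_1^\alpha=1$ and $\log A_1$ nonarithmetic. For $i\ge1$, put $n_i=3^{3^i}$ and $y_i=e^{n_i}n_i^{-3/2}$. Let $B_1$ be symmetric and independent of $A_1$, with $|B_1|\in\{y_i\}$ and $\P(|B_1|=y_i)$ proportional to $y_i^{-\alpha-1}$. The conditions of Result~\ref{res:goldie} hold, and $\pi$ is symmetric. Let $\zeta=\1_{[1/3,1]}-\1_{[2/3,1]}$.

First let $n=n_i^2$, so that $n_{i+1}=n^{3/2}$. Except with probability $\exp(-cn^{3/2})$, we have $|B_k|\le e^{\sqrt n}$ for all $k\le n$. In that case $X_{k+1}\ge X_k/3$ whenever $X_k\ge6e^{\sqrt n}$. So no negative state occurs within $n/2$ steps after a state larger than $e^n/(2n)$. But if $\dd(\bar X_n,\zeta)<1/20$, then $\bar X_n$ has a jump larger than $1/(2n)$ within $1/20$ of time $1/3$, and a negative jump within $1/20$ of time $2/3$. The open ball of radius $1/20$ about $\zeta$ therefore has superexponentially small probability along this subsequence. The lower bound in \eqref{eq:ldp} would force $I=\infty$ on its intersection with $\mathbb A$.

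Now let $n=n_i$, and follow the construction in the proof of Theorem~\ref{thm:ldp}. Reach a positive parked state at time $n/3$, which by symmetry costs only an extra factor $1/2$. Make the positive pulses, and use Lemma~\ref{lem:moves}(2) until time $2n/3$. Then make one step with $B_k=-y_i$, which has probability at least $ce^{-(\alpha+1)n}$. The state is now negative and in the range of Lemma~\ref{lem:pulse}, so the negative pulses can follow. Hence the ball of radius $1/40$ about $\zeta$ has probability at least $e^{-Cn}$ along this subsequence. This contradicts the upper bound in \eqref{eq:ldp}.
\end{proof}

\end{document}
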